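\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{subsection}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bA}{\mathbb A}
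\newcommand{\cQ}{\mathcal Q}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fg}{\mathfrak g}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\bs}{\backslash}

\title{Poset polytopes over the integers and for pairs of forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Makedonskyi and Makhlin showed that poset polytopes of types C and B give monomial bases, toric degenerations and Newton--Okounkov bodies of complex flag varieties. In the first part we prove these theorems over $\bZ$ and over every field, for all highest weights and all partial flag varieties. In the second part we pass from flags isotropic for one form to flags isotropic for two forms, each symmetric or skew. These varieties are no longer homogeneous. We show that they degenerate to the toric varieties of all poset polytopes of a strip with two walls, and we realize some of these polytopes as Newton--Okounkov bodies. One consequence is an explicit Newton--Okounkov polytope for the moduli space of rank two bundles with fixed odd determinant on any hyperelliptic curve.
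\end{abstract}

{\footnotesize\tableofcontents}

\section*{Introduction}

A polytope whose lattice points count the dimension of a representation often controls more than this number. It may index a basis of monomials in root vectors, occur as a Newton--Okounkov body of the flag variety and define a toric degeneration of it. The Gelfand--Tsetlin and FFLV polytopes have all three properties. They are the extreme members of the family of marked chain-order polytopes of~\cite{FF}, which depend on a subset $O$ of a poset. In type A the three properties were established for every $O$ by Fujita~\cite{Fu} and, with the help of pipe dreams, by Makhlin~\cite{M2}. Makedonskyi and Makhlin~\cite[Theorems C and B]{MM} did the same in types C and B. More recent work identifies the type B FFLV polytopes with Demazure string polytopes~\cite{Fo} and constructs other varieties that degenerate to chain-order polytopes~\cite{FH}.

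The theorems of~\cite{MM} are proved over $\bC$. The type C degeneration and the type B Newton--Okounkov body are obtained only for regular weights, the latter only for weights of $SO_{2n+1}$, and the type B Pl\"ucker algebra is not treated. Our first result removes these restrictions. Write $\cQ_O(\la)$ for the poset polytope and $\Pi_O(\la)$ for its unimodular transform defined in~\cite{MM}.

\begin{customthm}{Z}\label{thmZ}
Let $\fg$ be of type $\mathrm C_n$ or $\mathrm B_n$. The following hold for every $O$ and every integral dominant weight $\la$.
\begin{enumerate}[label=(\alph*)]
\item (Theorem~\ref{basis}.) The vectors $\prod (f_{i,j}^{x_{i,j}}/x_{i,j}!)\,v_\la$, where $x$ is a lattice point of $\Pi_O(\la)$, form a $\bZ$-basis of the Weyl module.
\item (Theorem~\ref{degenZ}.) The Pl\"ucker algebra of every partial flag variety has a standard monomial basis over $\bZ$ and a flat degeneration over $\bZ$ to the corresponding toric ring.
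\item (Theorem~\ref{NOZ}.) Over every field $\Pi_O(\la)$ is a Newton--Okounkov body of the partial flag variety associated with $\la$.
\end{enumerate}
\end{customthm}

Part (a) was known for the type C FFLV polytope~\cite{FFL}. Our proof uses the pipe dreams of~\cite{MM} to compute the lowest terms of certain minors, and these give the vertices of the polytope. A comparison of volumes, as in Kiritchenko's work~\cite{Ki}, then gives all other lattice points. This avoids the analysis of fundamental representations in type B, where the coefficients that occur in~\cite{MM} can be even.

The argument makes little use of the group, which suggests looking beyond homogeneous spaces. Let $\beta_0,\beta_1$ be bilinear forms on a complex vector space $V$, each symmetric or skew. Consider
\[
Y=\{W_0\subset W_1\subset\dots\subset W_n\subset V\mid \dim W_s=m+s,\ \beta_0|_{W_0}=0,\ \beta_1|_{W_n}=0\}.
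\]
For $m=0$ this is an isotropic flag variety. For $n=0$ it is, for instance, a bisymplectic Grassmannian~\cite{Be} or the variety of linear spaces on an intersection of two quadrics~\cite{Re}. The Gelfand--Tsetlin poset is bounded by a wall that accounts for $\beta_1$. We add a second wall for $\beta_0$ and obtain polytopes $\cQ_O(\la)$ indexed by subsets of a strip. Assume that $V$ is large enough for the two walls to be disjoint (see Subsection~\ref{pairs}).

\begin{customthm}{P}\label{thmP}
Fix integers $\la_0>\dots>\la_n>0$ and let the pair $\beta_0,\beta_1$ be general.
\begin{enumerate}[label=(\alph*)]
\item (Theorem~\ref{degenP}.) For every $O$ the varieties $Y$ have an explicit toric flat limit. It is the toric variety of $\cQ_O(\la)$, except that it may be non-normal, with this normalization, when both forms are symmetric.
\item (Theorem~\ref{NOP}.) Suppose that $n=0$, or that $\beta_0$ is skew and $\beta_1$ is of type B or C. If $O$ avoids the $m$ rows that meet the new wall, then $\cQ_O(\la)$ is unimodularly equivalent to a Newton--Okounkov body of $Y$ with finitely generated semigroup. For $n=0$ this applies to every smooth intersection of two quadrics.
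\item (Subsection~\ref{sharp}.) The assumption on $O$ in (b) cannot be dropped, and (a) has no analog for three forms.
\end{enumerate}
\end{customthm}

When $m=0$ the assumption on $O$ is empty and we return to the situation of~\cite{MM}. By a theorem of Desale and Ramanan~\cite{DR}, the varieties in (b) include the moduli space of rank two bundles with fixed odd determinant on an arbitrary hyperelliptic curve. Toric degenerations of moduli of rank two bundles are known from conformal blocks~\cite{Mn}, where the curve is degenerated as well. In (b) all nonspecial fibers are isomorphic to the given variety.

We conclude with some remarks on sources and scope. The degeneration of the symplectic flag variety to a type A Schubert variety is due to~\cite{MM}, see also~\cite{Br}. We show that for a symmetric form the Schubert variety is replaced by an abelian cover, and we intersect two such limits. The passage from one $O$ to another in Theorem~\ref{degenP} is an instance of the relation between mutations and flat families~\cite{Il,Hi}. An infinite strip with two walls appears in the study of $\mathrm C_n^{(1)}$-modules~\cite{CMPP}. We do not determine all $O$ for which the conclusion of (b) holds, and we do not prove (b) when $n>0$ and $\beta_0$ is symmetric.

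\section{One form}

\subsection{Poset polytopes}\label{polytopes}

We define the polytopes in the generality needed for both parts. Fix integers $m,n\ge0$ with $m+n\ge1$, numbers $\kappa_0,\kappa_1\in\{0,1\}$ and an integer $r\ge\max(2n,\kappa_0+1)$. Later $\kappa_\iota=1$ will mean that $\beta_\iota$ is symmetric. Put $c_0=\kappa_0+1$, $c_1=r+1$ and $\bar j=r+1-j$. The poset is
\[
P=\{(i,j)\in\bZ^2\mid 1-m\le i\le n,\ i\le j,\ c_0\le i+j\le c_1\}
\]
with the componentwise order $\prec$. We call $i$ the row and $j$ the column of $(i,j)$. Let $A$ be the set of all $(i,i)\in P$. The \textit{walls} are
\[
B_0=\{(i,c_0-i)\mid 1-m\le i\le0\},\qquad B_1=\{(i,\bar i)\mid 1-m\le i\le n\}.
\]
The wall $B_\iota$ is \textit{symmetric} if $\kappa_\iota=1$. Set $\delta_p=1/2$ if $p$ lies on a symmetric wall and $\delta_p=1$ otherwise. Adjoin to $P$ a least element $\hat0$ and a greatest element $\hat1$. Fix $O\subset P$ which contains $A$ and meets neither $B_0$ nor a symmetric wall.

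\begin{definition}
For $\la=(\la_0\ge\dots\ge\la_n\ge0)$ the polytope $\cQ_O(\la)$ consists of all $x\in\bR_{\ge0}^P$ such that $x_{i,i}=\la_i$ and
\begin{equation}\label{ineq}
\delta_{p_1}x_{p_1}+\dots+\delta_{p_l}x_{p_l}\le x_a-x_b
\end{equation}
for each chain $a\prec p_1\prec\dots\prec p_l\prec b$ with $l\ge0$, $a,b\in O\cup\{\hat0,\hat1\}$ and all $p_t\notin O$. Here $x_{\hat0}=\la_0$ and $x_{\hat1}=0$.
\end{definition}

If $m=0$, the value of $\la_0$ is immaterial. If also $r=2n$, we obtain the polytopes of~\cite{MM}, of type C for $\kappa_1=0$ and of type B for $\kappa_1=1$. The index $-j$ used there is our $\bar j$.

Let $\cJ_s$ be the set of order ideals of $P$ with exactly $s$ elements in $A$. For an order ideal $J$ let $M_O(J)$ be the union of $J\cap O$ and the set of maximal elements of $J$. Put $x^J=\sum_{p\in M_O(J)}\delta_p^{-1}\epsilon_p$, where the $\epsilon_p$ are the basis vectors. Up to the scaling by $\delta_p$ we are dealing with marked chain-order polytopes. Hence, by~\cite{FFP} and~\cite[Subsection 3.5]{FM},
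\begin{equation}\label{mink}
\cQ_O(\la)=\sum_{s=0}^n(\la_s-\la_{s+1})\conv\{x^J\mid J\in\cJ_s\},\qquad \la_{n+1}=0.
\end{equation}

\subsection{Pipe dreams and lowest terms}\label{pipes}

In this subsection $O$ has no elements in the rows $i\le0$. For $i\in[1,n]$ let $i=a_0<\dots<a_l$ be the columns of the elements of $O$ in row $i$. Let $\pi_i$ be the cycle that sends $i$ to $a_l$ and $a_t$ to $a_{t-1}$ for $t\ge1$. Put $\rho_i=(\pi_i\cdots\pi_n)^{-1}$, a permutation of $[i,\bar i]$. Thus $\rho_i(j)$ is the number of the pipe that leaves $(i,j)$ along its column in the pipe dream of $O$. It is denoted by $r(i,j)$ in~\cite{MM}.

Define a linear map $\xi:\bR^P\to\bR^{P\bs A}$ as follows, with the convention that $\epsilon_{i,i}=0$ in the target. It is the identity in the rows $i\le0$. For $i\ge1$,
\[
\xi(\epsilon_{i,i})=\epsilon_{i,\rho_i(i)},\qquad \xi(\epsilon_{i,j})=\epsilon_{i,\rho_i(j)}-\epsilon_{i,\rho_i(j')}\quad(j>i),
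\]
where $j'$ is the largest $a_t<j$. This is the map of~\cite[Subsections 1.4 and 2.3]{MM}, and it is unimodular on the subspace where all $x_{i,i}=0$. Set $\Pi_O(\la)=\xi(\cQ_O(\la))$.

For $J\in\cJ_s$ and $i\in[1,s]$ let $j_i$ and $b_i$ be the last columns of $J$ and of $M_O(J)$ in row $i$. Put $l_i=\rho_i(b_i)\in[i,\bar i]$. The sum defining $\xi(x^J)$ telescopes in each row, and its part in row $i$ is $\delta_{i,l_i}^{-1}\epsilon_{i,l_i}$.

Next we rank the numbers in $[i,\bar i]$. Cut this interval into blocks that start at $a_0,\dots,a_l$. Later blocks are better than earlier ones. Inside a block the first element is the best, and among the others larger numbers are better. Transport this ranking by $\rho_i$ and call the result the \textit{ranking of row $i$}. Its best element is $\rho_i(a_l)=i$. The second best is $\bar i$, which equals $\rho_i(\bar i)$ if $a_l<\bar i$ and $\rho_i(a_{l-1})$ otherwise. The next lemma is the combinatorial content of~\cite[Proposition 1.7.8]{MM}.

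\begin{lemma}\label{rank}
For $1\le i<h\le s$ the number $l_h$ is worse than $l_i$ in the ranking of row $i$. Also, $\rho_1^{-1}(l_h)\le j_1$ for all $h\in[1,s]$.
\end{lemma}
\begin{proof}
We have $t\le\pi_t(j)\le j$ whenever $j>t$. Hence $\rho_1^{-1}(l_h)=\pi_1\cdots\pi_{h-1}(b_h)\le b_h\le j_1$. Likewise $c=\pi_{i+1}\cdots\pi_{h-1}(b_h)$ lies in $[i+1,j_{i+1}]$, and $l_h=\rho_i(\pi_i(c))$.

Let $a$ be the largest $a_t\le j_i$, so that $b_i$ lies in the block of $a$. If $(i,c)\in O$, then $\pi_i(c)$ lies in an earlier block. Otherwise $\pi_i(c)=c$ lies in the block of $a$ or in an earlier one, and $c\ne a$. If $b_i=a$, then $b_i$ is the best element of its block. If $b_i\ne a$, then $(i,j_i)$ is maximal in $J$ and $b_i=j_i>j_{i+1}\ge c$.
\end{proof}

Take variables $t_{i,j}$ with $1\le i\le n$ and $i<j\le\bar i$. List them row by row, going in each row from the worst $j$ to the best. This gives a lexicographic order on exponents. The \textit{lowest term} of a polynomial is the term with the smallest exponent.

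\begin{lemma}\label{minor}
Let $(z_{i,j})$ be an $n\times r$ matrix of polynomials in the $t_{i,j}$ over an integral domain. Suppose that $z_{i,j}=0$ for $j<i$ and that, up to units, $z_{i,i}=1$, $z_{i,j}=t_{i,j}$ for $i<j<\bar i$, and $z_{i,\bar i}$ is congruent to $t_{i,\bar i}^{1+\kappa_1}$ modulo the other variables of row $i$. Then the minor in rows $1,\dots,s$ and columns $l_1,\dots,l_s$ has lowest term $\prod_i t_{i,l_i}^{1/\delta_{i,l_i}}$ up to a unit, where $t_{i,i}=1$.
\end{lemma}
\begin{proof}
We prove the same claim for rows $i,\dots,s$ and columns $l_i,\dots,l_s$ by descending induction on $i$. If $l_i=i$, this column has one nonzero entry and the step is immediate. Otherwise expand along row $i$. By Lemma~\ref{rank} each entry $z_{i,l_h}$ with $h>i$ is a variable that precedes $t_{i,l_i}$ in the list. If $l_i=\bar i$, the additional terms of $z_{i,\bar i}$ are also divisible by such variables. All these contributions are larger than the claimed monomial, which contains no variable preceding $t_{i,l_i}$.
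\end{proof}

\subsection{PBW-monomial bases}

For the rest of this section $m=0$ and $r=2n$. Let $\fg$ be of type $\mathrm C_n$ if $\kappa_1=0$ and of type $\mathrm B_n$ if $\kappa_1=1$. The natural representation has basis $e_1,\dots,e_{2n}$, with $e_i$ paired to $e_{\bar i}$. In type B it has one more basis vector $u$, and the quadratic form is $x_u^2+\sum_{i\le n}x_ix_{\bar i}$. We write weights as $\la=\sum\la_i\varepsilon_i$ and put $\varpi_s=\varepsilon_1+\dots+\varepsilon_s$. The fundamental weights are the $\varpi_s$, except that $\om_n=\varpi_n/2$ in type B.

For $(i,j)\in P\bs A$ let $f_{i,j}$ be the negative root vector of a Chevalley basis that maps $e_i$ to $e_j$. In type B, $f_{i,\bar i}$ instead maps $e_i$ to $u$ and $u$ to $-2e_{\bar i}$. Let $f^{(x)}=\prod f_{i,j}^{x_{i,j}}/x_{i,j}!$, with $i$ increasing from left to right and with any fixed order of the factors inside each row. By Kostant's theorem the vectors $f^{(x)}v_\la$ span the Weyl module $V_{\la,\bZ}\subset V_\la$ over $\bZ$. We use one fact from~\cite[Corollaries 1.2.5 and 2.3.5]{MM}, which rests on~\cite{BZ}:
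\begin{equation}\label{count}
|\Pi_O(\la)\cap\bZ^{P\bs A}|=\dim V_\la\quad\text{for every integral dominant }\la.
\end{equation}

Put $g=\prod\exp(t_{i,j}f_{i,j})$ with the same order of factors, so that $gv_\la=\sum_x t^xf^{(x)}v_\la$. Let $R_\la\subset\bZ[t]$ consist of the matrix coefficients $\phi(gv_\la)$, $\phi\in V_\la^*$, that have integer coefficients. Then $R_\la$ is dual to $V_{\la,\bZ}$ and is a direct summand of $\bZ[t]$. Moreover, $1\in R_\la$ and $R_\la R_\mu\subset R_{\la+\mu}$. For a field $\Bbbk$ the subspace $R_\la\otimes\Bbbk\subset\Bbbk[t]$ is the space of sections of the line bundle $\cL_\la$ on the flag variety over $\Bbbk$, restricted to the big cell~\cite[II.4, II.8]{Ja}.

Write $g=g_1\cdots g_n$, where $g_i$ collects the factors in row $i$. The element $g_i$ fixes $e_j$ unless $i\le j<\bar i$. It changes $u$ and the $e_j$ with $i<j<\bar i$ by multiples of $e_{\bar i}$. Finally,
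\[
g_ie_i=e_i+\sum_{i<j<\bar i}t_{i,j}e_j+\kappa_1t_{i,\bar i}u+\Big({\pm}t_{i,\bar i}^{1+\kappa_1}+\sum_{i<j\le n}c_jt_{i,j}t_{i,\bar j}\Big)e_{\bar i}
\]
for some integers $c_j$. Hence the matrix $Z$ whose $i$th row lists the coordinates of $ge_i$ satisfies the assumptions of Lemma~\ref{minor}. For $J\in\cJ_s$ we obtain a minor $D_J\in R_{\varpi_s}$ with lowest term $\pm t^{\xi(x^J)}$.

\begin{lemma}\label{volume}
Let $S\subset\bZ_{>0}\times\bZ^D$ be a semigroup that generates the group $\bZ^{D+1}$, and let $S_l$ be its part in degree $l$. Let $Q$ be a $D$-dimensional polytope with vertices in $S_1$. If $|S_l|\le(\vol Q+o(1))l^D$, then $S_l\subset lQ$ for all $l$ and $S$ is finitely generated.
\end{lemma}
\begin{proof}
Otherwise $S$ has a finitely generated subsemigroup that generates $\bZ^{D+1}$ and whose polytope $Q'$ strictly contains $Q$. It has $(\vol Q'+o(1))l^D$ elements in degree $l$ by~\cite[Section 1]{KK}, a contradiction. So $S$ lies between the semigroup generated by the vertices and its saturation. The latter is a finite module over the former, which gives finite generation.
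\end{proof}

\begin{proposition}\label{values}
Let $\Bbbk$ be a field. Choose a total group order on $\bZ^{P\bs A}$ and let $\nu(h)$ be the smallest exponent in $h\in\Bbbk[t]\bs\{0\}$. If $\nu(D_J)=\xi(x^J)$ for all nonempty $J$, then for every integral dominant $\la$
\[
\nu\big((R_\la\otimes\Bbbk)\bs\{0\}\big)=\Pi_O(\la)\cap\bZ^{P\bs A}.
\]
\end{proposition}
\begin{proof}
The left-hand side has $\dim V_\la$ elements, so by~\eqref{count} it suffices to show that it lies in $\Pi_O(\la)$. Choose a regular $\mu$ with integer coordinates so large that all $t_{i,j}\in R_\mu$. This is possible because $V_\mu$ agrees with the Verma module up to any given depth when $\mu$ is large.

Let $a$ be even and $\eta=a\la+\mu$. The values of $\nu$ on the spaces $R_{l\eta}\otimes\Bbbk$ form a semigroup. Its degree one part contains $0$ and all $\epsilon_{i,j}$. By~\eqref{mink} it also contains the vertices of $\Pi_O(\eta)$, as values of products of the $D_J$. By~\eqref{count}, Lemma~\ref{volume} applies. For nonzero $h\in R_\la\otimes\Bbbk$ we have $h^a\in R_\eta\otimes\Bbbk$, and so $a\nu(h)\in\Pi_O(\eta)=a\Pi_O(\la)+\Pi_O(\mu)$. Divide by $a$ and let $a\to\infty$.
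\end{proof}

\begin{theorem}\label{basis}
The vectors $f^{(x)}v_\la$ with $x\in\Pi_O(\la)\cap\bZ^{P\bs A}$ form a $\bZ$-basis of $V_{\la,\bZ}$. The element $s_{\la,x}$ of the dual basis of $R_\la$ has lowest term $t^x$.
\end{theorem}
\begin{proof}
Consider the map $R_\la\to\bZ^{\dim V_\la}$ that records the coefficients of $t^x$ for $x\in\Pi_O(\la)$. By Proposition~\ref{values} for the lexicographic order, it is injective modulo every prime. So it is an isomorphism, which is the first claim. The lowest exponent of $s_{\la,x}$ lies in $\Pi_O(\la)$, and $x$ is the only exponent of $s_{\la,x}$ in this polytope.
\end{proof}

\subsection{Toric degenerations and Newton--Okounkov bodies}

Let $\Lambda$ be the monoid generated by a set of fundamental weights. The Pl\"ucker algebra of the corresponding partial flag variety is $R^\Lambda=\bigoplus_{\la\in\Lambda}R_\la$. Let $\Sigma$ be the semigroup of pairs $(\la,x)$ with $\la\in\Lambda$ and $x\in\Pi_O(\la)\cap\bZ^{P\bs A}$. By~\cite[Lemmas 1.2.4 and 2.3.3]{MM}, each $\gamma\in\Sigma$ has a canonical decomposition $\gamma=\gamma_1+\dots+\gamma_a$, given by a chain of order ideals, in which the weight of each summand is some $\varpi_s$ or $\om_n$. Call $s_{\gamma_1}\cdots s_{\gamma_a}$ the \textit{standard monomial} of $\gamma$.

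\begin{theorem}\label{degenZ}
The standard monomials form a $\bZ$-basis of $R^\Lambda$. There is a $\Lambda$-graded algebra, free over $\bZ[\tau]$, whose fiber at $\tau=0$ is $\bZ[\Sigma]$ and which becomes $R^\Lambda[\tau^{\pm1}]$ after inverting $\tau$. Over every field the toric ideal of $\Sigma$ is an initial ideal of the ideal of relations between the generators $s_\gamma$ of weights $\varpi_s$ and $\om_n$.
\end{theorem}
\begin{proof}
The standard monomial of $(\la,x)$ has lowest term $t^x$. So the transition matrix to the basis $s_{\la,x}$ is unitriangular. Choose integer degrees of the $t_{i,j}$ such that the lowest term of each of the finitely many generators is its only term of least degree. The same then holds for all standard monomials. Multiply the standard monomial of $(\la,x)$ by $\tau^{-\deg t^x}$. These elements form a $\bZ[\tau]$-basis of the Rees algebra of the filtration by least degree, and modulo $\tau$ they multiply as in $\Sigma$. The last claim holds because the generators form a sagbi basis, see~\cite[Proposition 1.5.2]{MM}.
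\end{proof}

\begin{theorem}\label{NOZ}
Over every field $\Pi_O(\la)$ is the Newton--Okounkov body of the partial flag variety of $\la$ for the bundle $\cL_\la$, the section $1$ and the lowest term valuation.
\end{theorem}
\begin{proof}
By Proposition~\ref{values} the values on $H^0(\cL_\la^{\otimes l})$ are the lattice points of $l\Pi_O(\la)$.
\end{proof}

For regular $\la$ this is the valuation of a flag of subvarieties, namely the closures of coordinate subspaces in the big cell. It is therefore geometric, as Fujita's valuations~\cite{Fu} are in type A.

\section{Two forms}

\subsection{The varieties and their semigroups}\label{pairs}

We now work over $\bC$ with arbitrary parameters as in Subsection~\ref{polytopes}. Let $V$ have the basis $e_j$ with $1-m\le j\le r+m+\kappa_1$. Thus $\dim V=2m+r+\kappa_1$, and the condition $r\ge\max(2n,\kappa_0+1)$ is the size assumption in Theorem~\ref{thmP}. The form $\beta_\iota$ is symmetric if $\kappa_\iota=1$ and skew otherwise. A general $\beta_1$ is of type B or C exactly when $r$ is even.

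Let $\Fl$ be the variety of flags $W_0\subset\dots\subset W_n\subset V$ with $\dim W_s=m+s$. Let $Y=Y(\beta_0,\beta_1)\subset\Fl$ be the zero scheme of $\beta_0|_{W_0}$ and $\beta_1|_{W_n}$. These are sections of globally generated bundles of ranks $\binom{m+\kappa_0}2$ and $\binom{m+n+\kappa_1}2$. The expected dimension of $Y$ is $|P\bs A|$. The schemes $Y$ of this dimension form a flat family over an open set of pairs, and a general one is smooth. Fix integers $\la_0>\dots>\la_n>0$ and the ample bundle $\cL_\la=\bigotimes_s(\det W_s^*)^{\la_s-\la_{s+1}}$.

\begin{definition}
Let $\Gamma_O(\la)$ be the set of $x\in\bZ_{\ge0}^P$ with $x_{i,i}=\la_i$ that satisfy~\eqref{ineq} after each $\delta_px_p$ is replaced by $\lceil\delta_px_p\rceil$. The sets $\Gamma_O(l\la)$, $l\ge0$, form a graded semigroup $\Gamma_O$. Put $T_O=\Proj\bC[\Gamma_O]$.
\end{definition}

The set $\Gamma_O(l\la)$ lies in $\cQ_O(l\la)$. It contains the vertices, and also all lattice points at a sufficient distance, independent of $l$, from the boundary. So $\Gamma_O$ is finitely generated, and the normalization of $T_O$ is the toric variety of $\cQ_O(\la)$. Rounding does not change an inequality that involves at most one element of a symmetric wall. Hence $\Gamma_O(l\la)$ is the set of all lattice points, and $T_O$ is normal, unless both walls are symmetric and some saturated chain from $B_0$ to $B_1$ avoids $O$.

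\subsection{Richardson varieties}\label{richardson}

Let $\tilde P\supset P$ be the poset of all $(i,j)$ with $1-m\le i\le n$ and $\max(i,1)\le j\le r+m+\kappa_1$. Consider an order ideal $J\subset\tilde P$ with $s$ elements in $A$. Let $j_i$ be its last column in row $i$, or $0$ if this row is empty. Denote by $X_J$ the Pl\"ucker coordinate of $W_s$ with the indices $j_i-i+1-m$, $1-m\le i\le s$. We use the following classical facts, see~\cite{DEP,GL} and~\cite[Chapter 14]{MS}.
\begin{itemize}
\item The products of the $X_J$ over weakly increasing chains of ideals form a basis of the Pl\"ucker algebra of $\Fl$. We write $S_x$ for such a product, where $x$ is the sum of the indicator vectors of the ideals and the degree is understood.
\item Each $X_KX_{K'}$, $K\subset K'$, in the expansion of $X_JX_{J'}$ has $K\subset J\cap J'$ and $K'\supset J\cup J'$.
\item For a suitable total group order, $S_xS_y-S_{x+y}$ is a combination of the $S_z$ with $z>x+y$.
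\end{itemize}
It follows that the quotient by all $X_J$ outside an interval $J_0\subset J\subset J_1$ has a basis of the remaining $S_x$. This quotient carries a valuation with $S_x\mapsto x$, and it degenerates to the Hibi ring of the interval. So it is a normal domain.

Suppose that $J_0$ is disjoint from $A$ and that $J_1$ contains $A$. The quotient then defines a variety $X(J_0,J_1)$ of dimension $|J_1\bs J_0|-n$. It is a Richardson variety: the intersection of the preimage of a Schubert variety in $\Gr(m+n,V)$ with the preimage of an opposite Schubert variety in $\Gr(m,V)$. Such intersections are reduced, and the ideal sheaf of a union of Richardson subvarieties has no higher cohomology after twisting by $\cL_\la$~\cite[Theorems 2.3.1 and 1.2.8]{BK}.

Let $p\notin A$ be a maximal or a minimal element of $J_1\bs J_0$. Define a prime divisor $X_p$ and a rational function $\varphi_p$ on $X(J_0,J_1)$ by
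\[
X_p=X(J_0,J_1\bs p),\ \ \varphi_p=X_{J_1}/X_{J_1\bs p}\qquad\text{or}\qquad X_p=X(J_0\cup p,J_1),\ \ \varphi_p=X_{J_0}/X_{J_0\cup p},
\]
respectively. In each application it will be clear which of the two is meant. For a set $D$ of such elements let $\cI_D$ be the ideal sheaf of $\bigcup_{p\in D}X_p$, and put $\varphi_D=\prod_{p\in D}\varphi_p$. A basis of $H^0(\cI_D\otimes\cL_\la)$ is given by the $S_x$ with $x_p\ge1$ for the maximal $p\in D$ and $x_p\le\la_0-1$ for the minimal $p\in D$.

The product of $X_{J_1}$ or $X_{J_0}$ with any $S_x$ is again a basis element, so each of these coordinates generates a radical ideal. In particular, $X_{J_1}$ vanishes to order one along $X_p$ for maximal $p$, and $X_{J_0}$ does so for minimal $p$. The zero divisor of $X_{J_1}$ is the sum of the $X_p$ over all maximal $p$, provided none of them lies in $A$. In that case $X_p$ is the only zero of $\varphi_p$.

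\subsection{The Schubert degeneration and its covers}

Let $V'$ be the natural representation of type $\mathrm C_{n'}$ or $\mathrm B_{n'}$, with the notation of Section 1, and let $k\le n'$. Order its basis as
\[
e_{n'}<e_{\overline{n'}}<\dots<e_1<e_{\bar1}<u,
\]
omitting $u$ in type C. Let $X^\circ\subset\Gr(k,V')$ be the Schubert variety whose top Pl\"ucker coordinate has indices $\bar1,\dots,\bar k$. In the notation above, its order ideal has $k$ maximal elements $p_1,\dots,p_k$, and removing $p_i$ replaces $\bar i$ by $i$.

\begin{proposition}\label{onewall}
There is a flat family $\cY\to\bA^1$ with Cohen--Macaulay fibers and a finite morphism $\cY\to\Gr(k,V')\times\bA^1$ with the following properties. Each fiber over $\tau\ne0$ embeds as a translate of the isotropic Grassmannian. The fiber over $0$ is $X^\circ$ in type C. In type B it is the cover of $X^\circ$ given by the sheaf of algebras
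\[
\bigoplus_{D\subset\{p_1,\dots,p_k\}}\varphi_D^{-1/2}\cI_D.
\]
\end{proposition}
\begin{proof}
Put $\wt e_j=\min(j,\bar j)$, $\wt u=0$ and $\deg t_{i,j}=\wt e_j-i\ge0$. Every term of the coordinate of $ge_i$ along a basis vector $e$ has degree at least $\wt e-i$. The terms of exactly this degree form a matrix $Z^0$. Its $i$th row has the entries $1,t_{i,i+1},\dots,t_{i,\bar i-1},\pm t_{i,\bar i}^{1+\kappa_1}$ in columns $i,\dots,\bar i$ and zeros elsewhere. The minors in its first $k$ rows generate the coordinate ring of $X^\circ$, and $\varphi_{p_i}=\pm t_{i,\bar i}^{1+\kappa_1}$.

Let $R=\bigoplus R_\la\otimes\bC$, summed over dominant $\la$ with integer coordinates, and let $R'=\bigoplus_lR_{l\varpi_k}\otimes\bC$. Filter both by least degree. Lemma~\ref{minor} applies to $Z^0$, so Proposition~\ref{values} applies to the order that compares degrees first and is then lexicographic. Thus the initial algebras of $\gr R$ and $\gr R'$ are normal semigroup rings. They are finite over the subrings generated by the lowest terms of minors. It follows that $\gr R$ and $\gr R'$ are normal and Cohen--Macaulay~\cite{CHV}, and that $\gr R'$ is finite over the coordinate ring of $X^\circ$.

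Let $\cY$ be the $\Proj$ of the Rees algebra of $R'$. Multiply the minor of $Z$ in the first $k$ rows and a set of columns $I$ by $\tau^{1+\dots+k-\sum_{e\in I}\wt e}$. These elements lie in the Rees algebra and satisfy the Pl\"ucker relations. At $\tau=0$ they become the minors of $Z^0$. They define the finite morphism, and the fibers over $\tau\ne0$ are as claimed.

It remains to identify $\gr R'$. In type B take $h\in H^0(X^\circ,\cI_D(l))$. Then $h^2/\varphi_D$ is regular, so $h/\prod_{p_i\in D}t_{i,\bar i}$ is integral over $\gr R$. It lies in the fraction field of $\gr R$, which contains all $t_{i,j}$. By normality it lies in $\gr R'$. The subspaces obtained for different $D$ are independent, since they have different parities in the $t_{i,\bar i}$. Their basis elements correspond to the lattice points of the Gelfand--Tsetlin polytope $\cQ_{P\bs B_1}(l\varpi_k)$: a wall coordinate $x_p$ is replaced by $2x_p-1$ for $p\in D$ and by $2x_p$ for $p\notin D$. By~\eqref{count} these subspaces exhaust $\gr R'$. In type C the same count applies with $D=\varnothing$ and no rescaling.
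\end{proof}

\subsection{Toric degenerations}

\begin{theorem}\label{degenP}
For every $O$ there is a flat projective family over a smooth curve in which one fiber is $T_O$ and all other fibers are smooth varieties $Y(\beta_0,\beta_1)$. For a general pair $Y$ is irreducible and $\dim H^0(Y,\cL_\la^{\otimes l})=|\Gamma_O(l\la)|$ for all $l\ge0$.
\end{theorem}
\begin{proof}
\textit{Step 1: a common limit.} For $\iota=0,1$ choose a space $V'_\iota$ of type B if $\kappa_\iota=1$ and of type C otherwise, with dimension $\dim V$ or $\dim V+1$. Identify $V$ with the span of its $\dim V$ highest basis vectors. We do this preserving the order of the bases for $\iota=1$ and reversing it for $\iota=0$. Proposition~\ref{onewall} gives families $\cY_0$ over $\Gr(m,V_0')$ and $\cY_1$ over $\Gr(m+n,V'_1)$. Let $\mathcal Z\to\bA^1$ be the fiber product of $\Fl$ and $\cY_0\times_{\bA^1}\cY_1$ over the product of these Grassmannians. For $\tau\ne0$ its fiber has the form $Y(\beta_0,\beta_1)$. Denote the fiber over $0$ by $\tilde X$.

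A Pl\"ucker coordinate is nonzero on $X^\circ$ exactly when, for each $a$, its $a$th highest index is at most the $(2a-1+\kappa_\iota)$th highest basis vector. In terms of order ideals, this reads $j_i\le c_1-i$ for $\iota=1$ and $j_i\ge c_0-1-i$, $i\le0$, for $\iota=0$. Hence $\tilde X$ is finite over $X=X(J_0,J_1)$, where
\[
J_0=\{(i,j)\in\tilde P\mid i+j<c_0\},\qquad J_1=J_0\sqcup P.
\]
The dimension of $X$ is the expected dimension $|P\bs A|$. The scheme $\mathcal Z$ is the preimage of a smooth diagonal in the Cohen--Macaulay scheme $\Fl\times(\cY_0\times_{\bA^1}\cY_1)$. So it is locally cut out by as many equations as its expected codimension. Therefore, near $\tau=0$ the family $\mathcal Z$ is flat with Cohen--Macaulay fibers of dimension $|P\bs A|$.

\textit{Step 2: the structure of $\tilde X$.} By Proposition~\ref{onewall}, the direct image of $\cO_{\tilde X}$ on $X$ is a direct sum over the subsets $D=D_0\sqcup D_1$ of the symmetric walls, with $D_\iota\subset B_\iota$. The summand for $D$ is $\varphi_D^{-1/2}$ times the tensor product of the pullbacks of $\cI_{D_0}$ and $\cI_{D_1}$. The summands are Cohen--Macaulay of rank one on the normal variety $X$, hence reflexive. So the natural map from each tensor product to $\cO_X$ is injective, and its image is a divisorial ideal.

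The pullback of $\cI_{D_1}$ vanishes exactly on the $X_p$ with $p\in D_1$. It does so to order one, because it contains $X_{J_1}$. The same holds for $D_0$ with $X_{J_0}$. These divisors are all distinct, so the image is $\cI_D$. Thus
\[
H^0(\tilde X,\cL_\la^{\otimes l})=\bigoplus_D\varphi_D^{-1/2}H^0(X,\cI_D\otimes\cL_\la^{\otimes l}),
\]
and the higher cohomology vanishes for $l>0$.

\textit{Step 3: the order polytope.} The valuation $S_x\mapsto x$ sends $\varphi_p$ to $\epsilon_p$ for $p\in B_1$ and to $-\epsilon_p$ for $p\in B_0$. These vectors are independent modulo $2$. So $\tilde X$ is integral, the valuation extends to it, and the basis elements $\varphi_D^{-1/2}S_x$ have distinct values. The values in degree $l$ are the vectors $x$ described as follows. Their coordinates are integers, except that half-integers are allowed on the symmetric walls. After rounding up on $B_1$ and down on $B_0$, they satisfy $x_{i,i}=l\la_i$ and decrease weakly along $P$ from $x_{\hat0}=l\la_0$ to $x_{\hat1}=0$.

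Replace $x_p$ by $x_p/\delta_p$ on $B_1$ and by $(l\la_0-x_p)/\delta_p$ on $B_0$. This identifies the value semigroup with $\Gamma_O$ for $O=P\bs(B_0\cup B_1)$. By~\cite{An}, $\tilde X$ degenerates to the corresponding $T_O$.

\textit{Step 4: other subsets.} Adding an element of a nonsymmetric wall $B_1$ to $O$ does not change $\Gamma_O$. So it suffices to degenerate $T_O$ to $T_{O\bs p}$ for $p\in O\bs A$. Fix the degree and all coordinates other than $x_p$, subject to the inequalities that do not involve $p$. The values of $x_p$ allowed in $\Gamma_O$ form an integer interval $[a,b]$, possibly empty. Here $a$ comes from the chains that start at $p$, and $b$ from the chains that end at $p$. Joining these chains shows that the values allowed in $\Gamma_{O\bs p}$ form the interval $[0,b-a]$.

The corresponding subspace of $\bC[\Gamma_O]$ is spanned by $t_p^a,\dots,t_p^b$, times a fixed monomial in the other variables. Its orders of vanishing at $t_p=1$ are $0,\dots,b-a$. So the filtration by this order of vanishing has associated graded ring $\bC[\Gamma_{O\bs p}]$. This gives the degeneration and shows that $|\Gamma_O(l\la)|$ does not depend on $O$.

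\textit{Step 5.} Embed all these schemes by a high power of their polarizations. In the Hilbert scheme consider the constructible set of subschemes projectively equivalent to a smooth $Y$. Its closure contains every $Y$ of the expected dimension. By the previous steps it contains $\tilde X$ and all $T_O$. A curve through $T_O$ whose general point lies in this set gives the required family. The remaining claims pass from $\tilde X$ to a general $Y$ by semicontinuity.
\end{proof}

\subsection{Newton--Okounkov bodies}

In this subsection $O$ has no elements in the rows $i\le0$. We assume that $n=0$, or that $\beta_0$ is skew and $r$ is even. Put $d=c_1-c_0$. Write $u_0=e_1$ if $\kappa_0=1$ and $u_1=e_{r+m+1}$ if $\kappa_1=1$. Let $e_j^*$ be the dual basis.

\begin{definition}
A basis $(e_j)$ of $V$ is \textit{adapted} if the following hold.
\begin{enumerate}[label=(\roman*)]
\item $\beta_\iota(e_i,\cdot)=e^*_{c_\iota-i}$ for $i\le0$ and $\iota=0,1$.
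\item If $\kappa_\iota=1$, then $\beta_\iota(u_\iota,u_\iota)\ne0$. If $\kappa_0=\kappa_1=1$, then $\beta_\iota(u_{1-\iota},\cdot)=0$.
\item Suppose $n>0$, and put $e'_{\rho_1(j)}=e_j$ for $j\in[1,r]$. Then $\beta_1(e'_a,e'_b)\ne0$ exactly when $b=\bar a$. If $\kappa_1=1$, then $u_1$ is $\beta_1$-orthogonal to all $e'_a$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{adapted}
A general pair has an adapted basis, possibly after changing the basis of the pencil when both forms are symmetric. In that case it suffices that the two quadrics intersect in a smooth complete intersection.
\end{lemma}
\begin{proof}
For $j\in[c_0,r]$ let $k_j$ be the number of $i\in[1-m,0]$ with $i\equiv c_0-j\pmod d$. In the first two cases below we split off the $u_\iota$, leaving a space $E$ of dimension $2m+d$ that is orthogonal to them for both forms. On $E$ the form $\beta_1$ is nondegenerate, so $\beta_0(v,\cdot)=\beta_1(Tv,\cdot)$ for an operator $T$. We then find vectors $v_j\in E$ such that the $T^av_j$ with $a\le k_j$ are linearly independent and
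\begin{equation}\label{moments}
\beta_1(T^av_j,T^bv_{j'})=0\qquad\text{for }a<k_j,\ b\le k_{j'}.
\end{equation}
Given these, set
\[
e_{c_0-j-ad}=T^{k_j-1-a}v_j\quad(0\le a<k_j),\qquad e^*_{j+ad}=\beta_1(T^{k_j-a}v_j,\cdot)\quad(0\le a\le k_j).
\]
The vectors span a subspace $W_0$, and the functionals form a basis of $(E/W_0)^*$. Lifting the dual basis to $E$ gives (i).

\textit{Case 1: $\beta_0$ is skew and $r$ is even.} If $\kappa_1=1$, let $u_1$ span the kernel of $\beta_0$. For a general pair $E=U\oplus U'$, where $U$ and $U'$ are $T$-stable and $\beta_1$-isotropic, and $T$ has simple spectrum on $U$. Call $j$ and $j'$ partners if $\rho_1(j)+\rho_1(j')=r+1$, where $\rho_1$ is the identity if $n=0$. Split $U$ into $T$-stable summands, one of dimension $k_j+k_{j'}+1$ for each pair of partners, and split $U'\simeq U^*$ dually.

Let $v_j$ be a cyclic vector of its summand. Let $v_{j'}$ be a nonzero vector of the dual summand that is orthogonal to $T^av_j$ for $a<k_j+k_{j'}$. It is cyclic as well. Since $T$ is self-adjoint up to sign, \eqref{moments} holds. Moreover, $T^{k_j}v_j$ pairs nontrivially with $T^{k_{j'}}v_{j'}$ only for partners. The vectors $T^{k_j}v_j$ and $e_j$, $j\in[1,r]$, give dual bases of $(W_0^\perp\cap E)/W_0$, so (iii) holds.

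\textit{Case 2: $n=0$ and both forms are symmetric.} The pencil can be diagonalized with distinct eigenvalues~\cite{Re}. Replace $\beta_0,\beta_1$ by two singular members of the pencil, which does not change $Y$. Let $u_1$ and $u_0$ span their respective kernels. Split $E$ into sums of eigenlines, of dimensions $2k_j+1$. Let $f$ be the characteristic polynomial of $T$ on the $j$th summand. In an orthonormal eigenbasis let $v_j$ have the coordinates $f'(\alpha)^{-1/2}$, where $\alpha$ runs over the roots of $f$. This vector is cyclic. We have $\sum_\alpha\alpha^a/f'(\alpha)=0$ for $a<2k_j$, which gives~\eqref{moments}.

\textit{Case 3: $n=0$ and at most one form is symmetric.} Consider the tuples $(\beta_0,\beta_1,W_0,M)$, where $M$ has dimension $\kappa_0+\kappa_1$, $M\cap W_0=0$, and both forms vanish on $W_0\times(W_0+M)$. They form a vector bundle over an irreducible variety. The forms give two maps $W_0\to(V/(W_0+M))^*$. For a general tuple this is a general pencil of $m\times(m+d)$ matrices. By Kronecker's classification it is a sum of $d$ blocks whose sizes differ by at most one, and this is the normal form (i). Condition (ii) is open as well.

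It remains to see that every general pair occurs in a tuple. If $M=0$, this says that $Y$ is nonempty, which holds by Theorem~\ref{degenP}. Otherwise let $M$ be a non-isotropic line. Its common orthogonal has dimension at least $2m$. On a space of dimension $2m$, a symmetric and a skew form have a common isotropic subspace of dimension $m$. For general forms it is spanned by eigenvectors of $T$, one from each pair of opposite eigenvalues. For all forms it exists by properness of the Grassmannian.
\end{proof}

\begin{theorem}\label{NOP}
For a general pair $\Pi_O(\la)$ is a Newton--Okounkov body of $(Y,\cL_\la)$ with finitely generated value semigroup. Hence $Y$ has a degeneration, with all nonspecial fibers isomorphic to $Y$, to a toric variety whose normalization is that of $\cQ_O(\la)$. If at most one form is symmetric, the values in degree $l$ are all lattice points of $l\Pi_O(\la)$. If $n=0$ and both forms are symmetric, the first two claims hold whenever the two quadrics intersect in a smooth complete intersection.
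\end{theorem}
\begin{proof}
In the last case $Y$ is smooth of the expected dimension by~\cite{Re}. So in all cases $Y$ is irreducible and has the Hilbert polynomial found in Theorem~\ref{degenP}. Choose an adapted basis. We work near the flag with $W_0=\langle e_i\mid i\le0\rangle$ and $W_s=W_0+\langle e'_1,\dots,e'_s\rangle$.

\textit{Coordinates.} A nearby $W_0$ has a basis $z_i=e_i+z_i^+$, $i\le0$, where $z_i^+=\sum_{j\ge1}z_{i,j}e_j$. By (i), the equations for $W_0$ are
\begin{equation}\label{local}
z_{i',c_\iota-i}\pm z_{i,c_\iota-i'}+\beta_\iota(z_i^+,z_{i'}^+)=0,
\end{equation}
where $i=i'$ is included only for symmetric $\beta_\iota$. For $p=(i,j)\in P$ with $i\le0$ let $t_p=z_{i,j}$, unless $p$ lies on a symmetric wall $B_\iota$. In that case let $t_p$ be the coordinate of $z_i$ along $u_\iota$. Call these $t_p$ \textit{outer} variables.

Every entry other than the $t_p$ lies on a symmetric wall or beyond a wall. An entry beyond $B_\iota$ has the form $z_{i,c_\iota-i'}$, with $i'<i$ for $\iota=1$ and $i'>i$ for $\iota=0$. Equation~\eqref{local} relates it to the entry $z_{i',c_\iota-i}$, which is closer to the middle of the strip. So the equations express all entries as power series in the outer variables.

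For $i\ge1$ normalize the next basis vector $z_i$ of the flag so that its coordinate along $e'_i$ is $1$ and its coordinates along $e'_a$, $a<i$, and along $e_j$, $j\le0$, vanish. Let $t_{i,j}$, $i<j\le\bar i$, be its coordinate along $e'_j$. If $\kappa_1=1$, let $t_{i,\bar i}$ be its coordinate along $u_1$ instead. Together with the outer variables these are local coordinates on $Y$. When the outer variables are set to zero, the $z_i$ with $i\ge1$ lie in the span of the $e'_a$ and $u_1$. By (iii), their coordinates along the $e'_a$ then satisfy the assumptions of Lemma~\ref{minor}.

\textit{The valuation.} Put $w_j=-(2j-c)^3$, where $c=(c_0+c_1)/2$. Give an outer variable $t_p$, $p=(i,j)$, the three weights
\[
\deg t_p=\delta_p,\qquad \om(t_p)=\delta_p(w_j-w_i),\qquad \om'(t_p)=\delta_p\,ij.
\]
Compare the outer parts of monomials by $\deg$, then by $\om$, then by $\om'$, then lexicographically. If they are equal, compare the remaining parts as in Subsection~\ref{pipes}. This is a well-ordering. So the smallest exponent in a power series defines a valuation $\nu$ on $\bC(Y)$ with value group $\bZ^{P\bs A}$.

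Consider an entry $z_{i,j}$ with $i\le0$ outside the columns of $u_0$ and $u_1$. By~\eqref{local} and (ii), all its terms have degree at least $1$. If $p=(i,j)\in P$, its part of degree $1$ is a nonzero multiple of $t_p^{1/\delta_p}$. We claim that for $(i,j)\notin P$ every term of degree $1$ has $\om>w_j-w_i$.

To see this, write $j=c_\iota-i'$ as above and set
\[
\sigma(i)=w_i+w_{c_\iota-i}=-2(c_\iota-c)^3-6(c_\iota-c)(c_\iota-2i)^2.
\]
For $i\le0$ this function increases if $\iota=1$ and decreases if $\iota=0$. In both cases $\sigma(i)>\sigma(i')$. We have $w_j-w_i=\sigma(i')-w_i-w_{i'}$. By~\eqref{local}, the degree $1$ part of $z_{i,j}$ is a combination of two things. The first is the degree $1$ part of $z_{i',c_\iota-i}$, whose terms have $\om\ge\sigma(i)-w_i-w_{i'}$ by induction. The second, present if $\kappa_\iota=1$, is the product of the variables on $B_\iota$ in rows $i$ and $i'$. It has $\om=(\sigma(i)+\sigma(i'))/2-w_i-w_{i'}$. The claim follows.

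\textit{The vertices.} Let $J\in\cJ_s$ and let $C$ be the set of its maximal elements in the rows $i\le0$. Consider the minor whose rows are the rows of $C$ and $1,\dots,s$, and whose columns are the columns of $C$ and those of $e'_{l_1},\dots,e'_{l_s}$. Up to sign it is a Pl\"ucker coordinate of $W_s$. It does not involve the columns of $u_0$ and $u_1$, since $\kappa_0=0$ when $s>0$. By Lemma~\ref{rank}, each $e'_{l_h}$ is some $e_j$ with $j\le j_1$, whereas the columns of $C$ exceed $j_1$.

Expand the minor along the rows of $C$. All terms have degree at least $|C|$. Among the terms of degree $|C|$, the weight $\om$ is smallest when these rows use the largest available columns, because $w_j$ strictly decreases. These are the columns of $C$. By the claim, only entries lying in $P$ contribute to this smallest weight. Among the resulting terms, $\om'$ is minimized only by the antidiagonal one, and its positions form the antichain $C$. The complementary minor is covered by Lemma~\ref{minor}. Hence our Pl\"ucker coordinate has value $\xi(x^J)$.

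By~\eqref{mink}, the vertices of $\Pi_O(\la)$ are therefore values of sections of $\cL_\la$. Since $\cL_\la$ is ample, the value semigroup generates the whole lattice. By Theorem~\ref{degenP}, it has $(\vol\Pi_O(\la)+o(1))l^{\dim Y}$ elements in degree $l$. Lemma~\ref{volume} gives the first claim, and~\cite{An} gives the second. If at most one form is symmetric, $\dim H^0(Y,\cL_\la^{\otimes l})$ equals the number of lattice points in $l\Pi_O(\la)$, which gives the third.
\end{proof}

When at most one form is symmetric, the Taylor coefficients of the monomials $t^x$, for lattice points $x\in\Pi_O(\la)$, thus form a basis of $H^0(Y,\cL_\la)^*$. This is the counterpart of Theorem~\ref{basis}.

\begin{example}
Let $\kappa_0=\kappa_1=1$, $n=0$, $r=3$ and $m=g-1$, so that $\dim V=2g+2$. By~\cite{DR}, the varieties $Y$ for smooth intersections of two quadrics are the moduli spaces of stable rank two bundles with fixed odd determinant on the hyperelliptic curves of genus $g$. The poset has $g-1$ rows of three elements. The Newton--Okounkov body of $\det W_0^*$ consists of the nonnegative points that satisfy
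\[
\tfrac12x_p+x_{p'}+\tfrac12x_{p''}\le1\qquad\text{for all chains }p\prec p'\prec p''.
\]
For $g=3$ the set $\Gamma_O(1)$ has $28$ elements and the normalized volume is $2^4\cdot14=224$.
\end{example}

\subsection{The limits of Theorem~\ref{thmP}}\label{sharp}

\begin{proposition}
Let $Y\subset\bP^5$ be a smooth complete intersection of two quadrics, so that $m=1$, $n=0$, $r=3$ and $\kappa_0=\kappa_1=1$. Let $O$ consist of the middle element of the three-element chain $P$. Then $\cQ_O(1)$ is not a Newton--Okounkov body of $(Y,\cO(1))$ for any valuation with values in $\bZ^3$.
\end{proposition}
\begin{proof}
The polytope is the join of two segments of lattice length $2$. Its toric variety is the complete intersection $y_0^2=y_1y_2$, $y_3^2=y_4y_5$, which has the same Hilbert function as $Y$. If such a valuation existed, its values in each degree would be all lattice points of the dilated polytope. Then this toric ideal would be an initial ideal of the ideal of $Y$ in suitable coordinates. Its pencil of quadrics would lie in the closure of the $GL_6$-orbit of the pencil of $Y$.

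The discriminant of the pencil of $Y$ is a binary sextic with distinct roots, hence stable. The discriminant of the toric pencil has two triple roots, hence it is strictly semistable. On the pencils with semistable discriminant, the map to the GIT quotient of binary sextics is a morphism that is constant on orbits. It takes different values at our two pencils, a contradiction.
\end{proof}

\begin{remark}
The planes in $\bC^5$ that are isotropic for three general skew forms make up a threefold of degree $5$ in the Pl\"ucker embedding. A chain-order polytope of a three-element poset has normalized volume $1$, $2$, $3$ or $6$, and scaling along walls multiplies it by a power of $2$. So Theorem~\ref{degenP} does not extend to three forms.
\end{remark}

\end{document}
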